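# The sharp memory cost of reconstruction on trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** A bit is broadcast down a tree of branching number $b$, with correlation $\theta$ along each edge. It can be reconstructed from distant levels when $\tau=b\theta^2-1$ is positive. Evans, Kenyon, Peres and Schulman conjectured that recursive algorithms with bounded memory cannot reach this threshold. Jain, Koehler, Liu and Mossel proved this on regular trees, for rules that are constant on each level, and showed that the required message alphabet lies between two powers of $1/\tau$. We show that its size is $\Theta(\tau^{-1/2})$. This holds for arbitrary vertex-dependent rules, on every tree of bounded degree, and on Galton–Watson trees under a moment condition. We also find the sharp dependence on look-ahead, and the exact large-degree threshold for each alphabet size.

## 1. Introduction

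### The problem

Let $\mathcal T$ be an infinite, locally finite tree with root $\rho$. Write $|u|$ for the depth of a vertex $u$ and $d_u$ for its number of children. Fix $\theta\in(0,1)$. The spin $\sigma_\rho$ is uniform on $\{\pm1\}$. Independently on each edge, the child's spin equals the parent's with probability $(1+\theta)/2$.

A *cutset* is a set of vertices meeting every infinite path from $\rho$. The branching number is
$$b=\sup\Big\{\lambda:\ \inf_{\Pi\text{ cutset}}\sum_{w\in\Pi}\lambda^{-|w|}>0\Big\}.$$
On the $d$-ary tree, $b=d$. We assume $b>1$ and put
$$\tau=b\theta^2-1 .$$
The spins at depth $n$ retain information about $\sigma_\rho$ as $n\to\infty$ if $\tau>0$, and do not if $\tau<0$ [10, 2, 5].

In an *$L$-letter scheme of depth $n$*, each vertex $u$ with $|u|\le n$ computes a message $Y_u$ taking at most $L$ values. At depth $n$, the message is a function of $\sigma_u$. Elsewhere it is a function of the children's messages. These functions may depend on $u,n,\theta,\mathcal T$ and may use private randomness.

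The *advantage* of a scheme is the total variation distance between the laws of $Y_\rho$ given $\sigma_\rho=\pm1$. Let $s_n$ be its supremum over schemes of depth $n$. It is nonincreasing in $n$, since a vertex that knows its spin can simulate its children. We say that $L$ letters *fail* if $s_n\to0$, and *suffice* otherwise. How many letters are needed as $\tau\downarrow0$?

### Previous results

Evans, Kenyon, Peres and Schulman [5] conjectured that no fixed $L$ suffices for all $\tau>0$. The version in Mossel's survey [13] also lets each vertex look $\ell$ generations down. Mossel [12] proved the conjecture for one-bit schemes that use the same odd function at every vertex.

To my knowledge, the best previous result is that of Jain, Koehler, Liu and Mossel [9]. They proved the conjecture on the $d$-ary tree for rules that are constant on each level. In terms of the flip probability, they showed that the gap between the $L$-letter threshold and the true threshold lies between $L^{-C_d}$ and $L^{-c_d}$, for some constants $c_d,C_d>0$. This left the exponent undetermined, and did not cover irregular trees or vertex-dependent rules. Quantized recursions were also used in [7] to obtain numerical bounds near the threshold.

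### New results

Below, $c>0$ is an absolute constant and logarithms are natural.

**Theorem 1.**

(a) Suppose every vertex has at most $\Delta$ children. Then $L$ letters fail if
$$\tau\le \frac{c\,(1-1/b)}{1+\log\frac{\Delta-1}{b-1}}\cdot\frac1{L^2}.$$
This remains true if messages have arbitrary finite alphabets but reach the parent through independent finite channels, each of Shannon capacity at most $\log L$.

(b) On every tree, $L$ letters suffice if $L\ge54$ and $\tau\ge(54/L)^2$.

So on every tree of bounded degree, the memory required as $\tau\downarrow0$ is
$$\tfrac12\log_2(1/\tau)+O(1)\ \text{ bits per vertex}.$$
On $d$-ary trees the $O(1)$ term is uniform in $d$.

A scheme has *look-ahead $\ell$* if messages are stored only at depths divisible by $\ell$, and each is computed from all the messages $\ell$ generations below it. Here $\ell$ divides $n$.

**Theorem 2.** On the $d$-ary tree with look-ahead $\ell$:

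(a) $L$ letters fail if $(d\theta^2)^\ell\le1+c/L^2$;

(b) $L$ letters suffice if $L\ge54$ and $(d\theta^2)^\ell\ge1+(54/L)^2$.

The critical $\tau$ is therefore of order $1/(\ell L^2)$. One could instead let every vertex store a letter and read all letters within $\ell$ generations. That is an ordinary scheme with $L^{1+d+\dots+d^{\ell-1}}$ letters, so Theorem 1 gives a strict gap there too.

Let $G$ be standard normal, and let $D_L=\min_{|\mathcal C|\le L}\mathbb E\,\mathrm{dist}(G,\mathcal C)^2$ be its optimal $L$-point quantization error.

**Theorem 3.** Fix $L\ge2$ and $\epsilon\in(0,1)$. On the $d$-ary tree with $d$ sufficiently large, $L$ letters fail if $d\theta^2(1-D_L)\le1-\epsilon$, and suffice if $d\theta^2(1-D_L)\ge1+\epsilon$.

Since $L^2D_L\to\sqrt3\pi/2$ [6], the limiting critical value of $d\theta^2$ is $1+(\sqrt3\pi/2+o(1))L^{-2}$.

**Theorem 4.**

(a) Consider a Galton–Watson tree whose offspring variable $N$ has mean $b>1$ and satisfies $\mathbb EN^{1+\gamma}<\infty$ for some $\gamma\in(0,1]$. There is $c_N>0$ such that, almost surely on survival, $L$ letters fail if $\tau\le c_N/L^2$, and suffice under the condition of Theorem 1(b).

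(b) Some condition on the degrees is necessary. For every $b>1$ there is a tree of branching number $b$ on which two letters suffice whenever $\tau>0$.

I have not optimized the constants, and I do not determine the leading constant for fixed $d$.

### Method

The key idea comes from the work of İnan, Kayaalp, Sayed and Telatar [8] on distributed hypothesis testing. They use a variational formula to turn the divergence lost in quantizing a likelihood ratio into a rate–distortion problem. A Shannon lower bound shows that rate $R$ loses at least order $e^{-2R}$, and scalar quantization matches this order. With $R=\log L$, this suggests a relative loss of $L^{-2}$ per level.

Their lower bound requires a likelihood ratio with a density. On a tree the likelihood ratios are discrete, and a single step can be nearly lossless [9]. We therefore apply the rate–distortion argument to a continuous experiment that dominates the algorithm's message. We choose a location family whose score is a scale mixture of Gaussians, and follow the random variance up the tree.

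Domination by Gaussian shifts is familiar from differential privacy [4]. The differential inequality in Section 3 is in the spirit of Boppana's amplification bound [3]. Tracking second and fourth moments of posterior means follows [9], and the use of minimal cutsets follows [11, 5].

## 2. A rate–distortion bound in convex order

For centered random variables, write $X\le_{cx}X'$ if $\mathbb E(X-t)_+\le\mathbb E(X'-t)_+$ for all real $t$. Let $\phi_v$ be the $N(0,v)$ density, and put
$$\Gamma(v,t)=\mathbb E(\sqrt v\,G-t)_+,\qquad\text{so that}\qquad \partial_v\Gamma(v,t)=\tfrac12\phi_v(t).$$
A *random variance* is a positive random variable $V$ taking finitely many values. In the expression $\sqrt V G$, the variable $G$ is independent of $V$.

A *link* is a channel with finite input and output alphabets. An $L$-letter scheme uses identity links, which have capacity $\log L$.

Fix $d$ links. Consider independent pairs $(Z_i,M_i)$, where $Z_i\sim N(0,v_i)$ and $M_i$ is the output of link $i$ when its input is a randomized function of $Z_i$. Put $X_i=\mathbb E[Z_i\mid M_i]$.

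An *admissible rule* for these links assigns to each $(v_1,\dots,v_d)\in(0,\infty)^d$ the law of a random variance $\Xi$ such that, for all such pairs,
$$\sum_iX_i\le_{cx}\sqrt\Xi\,G .$$
By Jensen's inequality, $\Xi=\sum_iv_i$ is always admissible. We need a strict improvement. The first lemma reduces this to bounded $t$.

**Lemma 5.** Let $\kappa,\eta\in(0,1)$ and $t_0\ge2$ satisfy $\eta e^{t_0^2/4}\ge\sqrt2\,\kappa$. Suppose $X\le_{cx}G$, and $\mathbb E(X-t)_+\le\Gamma(1-\kappa,t)$ for $|t|\le t_0$. Then $X\le_{cx}\sqrt\xi\,G$, where $\xi=3$ with probability $\eta$ and $\xi=1-\kappa$ otherwise.

*Proof.* For $|t|\le t_0$, use $\xi\ge1-\kappa$. For $|t|>t_0$, the function $v\mapsto\phi_v(t)$ increases on $(0,3]$. Hence
$$\mathbb E\,\Gamma(\xi,t)-\Gamma(1,t)\ge\tfrac\eta2\phi_2(t)-\tfrac\kappa2\phi_1(t)\ge0,$$
because $\phi_2(t)/\phi_1(t)=e^{t^2/4}/\sqrt2$. Now use $X\le_{cx}G$. ∎

Set $m_0=e^{-36}/\sqrt{2\pi}$, $c_0=m_0/144$ and
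$$\delta=c_0/L^2 .$$

**Lemma 6.** For links of capacity at most $\log L$, there is an admissible rule with
$$(\mathbb E\,\Xi^2)^{1/2}\le v_{\max}+(1-\delta)\Big(\sum_iv_i-v_{\max}\Big),\qquad v_{\max}=\max_iv_i. \tag{1}$$

*Proof.* For $d=1$ take $\Xi=v_1$. Otherwise, scale and reorder so that $\sum v_i=1$ and $v_1\ge v_2\ge\cdots$. Put $\omega=1-v_1$. The ordering gives
$$a:=\sum_{i\text{ odd}}v_i\ge\tfrac12,\qquad \sum_{i\text{ even}}v_i\ge\tfrac\omega2 .$$

*Step 1: the Shannon lower bound.* Let $E_i=\{|Z_i|\le\sqrt{v_i}\}$. This event has probability $p_0>0.68$. Let $\bar X_i$ be $X_i$ clipped to $[-\sqrt{v_i},\sqrt{v_i}]$, and put $D=\mathbb E[(Z_i-\bar X_i)^2\mid E_i]$.

Given $E_i$, the density of $Z_i$ is at most $1/(p_0\sqrt{2\pi v_i})$. Conditioning on $E_i$ changes the input law of the link but not the link itself. So, with $h$ denoting differential entropy,
$$\log L\ge I(Z_i;M_i\mid E_i)\ge h(Z_i\mid E_i)-h(Z_i-\bar X_i\mid E_i)\ge\tfrac12\log\frac{2\pi v_ip_0^2}{2\pi eD}.$$
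Therefore
$$\mathbb E\big[(Z_i-\bar X_i)^2\mathbf 1_{E_i}\big]\ge\frac{p_0^3v_i}{eL^2}\ge\frac{v_i}{9L^2}. \tag{2}$$

*Step 2: the loss is a distortion.* Fix $|t|\le4$ and let $\psi(x)=\mathbb E(x+\sqrt a\,G-t)_+$. Then $\psi''(x)=\phi_a(t-x)$, which is positive everywhere and at least $m_0$ for $|x|\le2$. Jensen's inequality in the odd coordinates gives the first of the relations
$$\mathbb E\Big(\sum_iX_i-t\Big)_+\le\mathbb E\,\psi\Big(\sum_{i\text{ even}}X_i\Big),\qquad \mathbb E\,\psi\Big(\sum_{i\text{ even}}Z_i\Big)=\Gamma(1,t).$$

Replace the even $Z_i$ by $X_i$ one at a time. At step $i$, let $R$ be the sum of the other even terms. It is independent of $(Z_i,M_i)$, and $\mathbb ER^2\le\frac12$. Thus $\mathbb P(|R|\le1)\ge\frac12$.

Define the Bregman distortion
$$B_\psi(z,x)=\psi(z)-\psi(x)-\psi'(x)(z-x).$$
Since $\mathbb E[Z_i-X_i\mid R,M_i]=0$, the decrease at step $i$ is
$$\mathbb E\,\psi(R+Z_i)-\mathbb E\,\psi(R+X_i)=\mathbb E\,B_\psi(R+Z_i,R+X_i).$$
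The function $B_\psi(z,x)$ is nonnegative and decreases as $x$ moves toward $z$. On $E_i\cap\{|R|\le1\}$, the point $\bar X_i$ lies between $Z_i$ and $X_i$, and both $R+Z_i$ and $R+\bar X_i$ lie in $[-2,2]$. So on this event the distortion is at least $\frac{m_0}2(Z_i-\bar X_i)^2$.

By (2), the decrease at step $i$ is at least $m_0v_i/(36L^2)$. The total decrease is thus at least $\kappa:=m_0\omega/(72L^2)=2\delta\omega$, and
$$\mathbb E\Big(\sum_iX_i-t\Big)_+\le\Gamma(1,t)-\kappa\le\Gamma(1-\kappa,t).$$
The last inequality uses $\kappa\le\frac12$ and $\partial_v\Gamma\le1$ for $v\ge\frac12$.

*Step 3: the tails.* Apply Lemma 5 with $t_0=4$ and $\eta=\kappa/18$, and take $\Xi=\xi$. Then
$$\mathbb E\,\Xi^2\le(1-\kappa)^2+\kappa/2\le(1-\kappa/2)^2=(1-\delta\omega)^2 .\qquad∎$$

Let $1<p\le2$ and $q=p/(p-1)$. Applying Hölder's inequality to (1) gives
$$\mathbb E\,\Xi^p\le A(d)\sum_iv_i^p,\qquad A(d)=\big(1+(d-1)(1-\delta)^q\big)^{p-1}. \tag{3}$$
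The trivial rule $\Xi=\sum v_i$ satisfies the same inequality with $d^{p-1}$ in place of $A(d)$.

## 3. Dominating a message by a location family

For a random variance $V$, let $Z=\sqrt VG$. For $0<\alpha<1$ define
$$F_V(\alpha)=\min_t\{t\alpha+\mathbb E(Z-t)_+\},\qquad H_V(\alpha)=\int_{1/2}^{\alpha}\frac{dx}{F_V(x)} .$$
The minimizer $t(\alpha)$ solves $\mathbb P(Z>t)=\alpha$. The function $F_V$ is smooth, positive, concave and symmetric about $\frac12$, and $F_V'(\alpha)=t(\alpha)$.

For constant $V=v$ we have $H_v=\Phi^{-1}/\sqrt v$, where $\Phi$ is the standard normal distribution function. Since $F_V\le F_{\max V}$, every $H_V$ maps $(0,1)$ onto $\mathbb R$.

Thus $\Psi=H_V^{-1}$ is a distribution function with a smooth, positive, even density $f_V=F_V\circ\Psi$. Differentiating gives $f_V'/f_V=t\circ\Psi$. If $W$ has density $f_V$, then $\Psi(W)$ is uniform, so
$$-\frac{f_V'}{f_V}(W)\ \text{ has the law of }\sqrt V\,G. \tag{4}$$
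In particular $f_V'$ is integrable.

An *experiment* is a pair $(P_+,P_-)$ of laws on a finite set. A *test* is a function $g$ from that set to $[0,1]$, and $P_\pm g$ denotes its expectation.

**Definition.** An experiment is *dominated by $V$* if $P_+$ and $P_-$ have the same support and
$$H_V(P_+g)-H_V(P_-g)\le1$$
for every test $g$ with $0<P_-g<1$.

Domination is preserved by randomized processing, because tests pull back to tests. It also implies
$$\mathrm{TV}(P_+,P_-)\le\max F_V\le\mathbb E\sqrt V . \tag{5}$$

**Lemma 7 (edges).** Given an experiment, put $P'_\pm=\frac{1+\theta}2P_\pm+\frac{1-\theta}2P_\mp$.

(i) $(P'_+,P'_-)$ is dominated by the constant $v_0=4a^2$, where $\Phi(a)=(1+\theta)/2$.

(ii) If $(P_+,P_-)$ is dominated by $V$, then $(P'_+,P'_-)$ is dominated by $\theta^2V$.

*Proof.* (i) The laws $P'_\pm$ have the same support. They are obtained by processing the sign of $G\pm a$. The Neyman–Pearson lemma therefore gives $\Phi^{-1}(P'_+g)-\Phi^{-1}(P'_-g)\le2a$.

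(ii) Write $P_\pm g=\alpha\pm y$. We may assume $y>0$. Then $P'_\pm g=\alpha\pm\theta y$. Put $k(x)=H_V(\alpha+x)-H_V(\alpha-x)$. Since $1/F_V$ is convex, $k'$ is nondecreasing on $[0,y]$. Hence $k(\theta y)\le\theta k(y)\le\theta$. Finally, $H_{\theta^2V}=H_V/\theta$. ∎

We next use Blackwell's theorem for two hypotheses [1]. It says the following. Suppose that for each test $g$ of $(P_+,P_-)$ there is a test $g'$ of $(Q_+,Q_-)$ with $Q_-g'\le P_-g$ and $Q_+g'\ge P_+g$. Then a single Markov kernel maps $Q_+$ to $P_+$ and $Q_-$ to $P_-$.

**Lemma 8 (vertices).** Suppose $d$ experiments are dominated by $V_1,\dots,V_d$. Sample them independently under the same hypothesis, and pass the samples through $d$ links. Let $\Xi$ be an admissible rule for these links. Take the $V_i$ independent, and given them, draw $V$ from $\Xi(V_1,\dots,V_d)$. Then the experiment formed by the $d$ outputs is dominated by $V$.

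*Proof.* Write $f_i,H_i,\Psi_i$ for the functions attached to $V_i$. Let the $W_i$ be independent with densities $f_i$.

Consider observing $W_i$ under $-$ and $W_i+1$ under $+$. The test $\mathbf 1\{\,\cdot>-H_i(\alpha)\}$ has expectations $\alpha$ and $\Psi_i(H_i(\alpha)+1)$. By domination and Blackwell's theorem, some kernel turns this observation into the $i$th experiment.

For $s\in[0,1]$, feed $W_i+s$ into that kernel and then through link $i$. Call the output $M_i$, and call the composite kernel $K_i$. Then
$$\mathbb P_s(M_i=y)=\int K_i(y\mid w)f_i(w-s)\,dw .$$
The cases $s=0$ and $s=1$ give the two hypotheses. The support does not depend on $s$, since $f_i>0$. Since $f_i'$ is integrable, these probabilities are continuously differentiable in $s$, with
$$\partial_s\mathbb P_s(M_i=y)=\mathbb E_s[Z_i\mathbf 1\{M_i=y\}],\qquad Z_i=-\frac{f_i'}{f_i}(W_i).$$

By (4), we can generate $V_i$ from $Z_i$ and fresh randomness so that $Z_i$ is $N(0,V_i)$ given $V_i$. The triples $(V_i,Z_i,M_i)$ are independent. Conditionally on $V_1,\dots,V_d$, we are in the setting of Section 2. So for each $s$, admissibility gives
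$$X:=\sum_i\mathbb E_s[Z_i\mid V_i,M_i]\le_{cx}\sqrt V\,G .$$
The law of $V$ does not depend on $s$.

Take a test $g$ of the outputs, and put $\alpha(s)=\mathbb E_s\,g(M_1,\dots,M_d)$. If $0<\alpha(0)<1$, then $0<\alpha(s)<1$ for all $s$. For every real $t$,
$$\alpha'(s)=\mathbb E_s\Big[g\sum_iZ_i\Big]=\mathbb E_s[gX]\le t\alpha(s)+\mathbb E_s(X-t)_+\le t\alpha(s)+\mathbb E(\sqrt VG-t)_+ .$$
Minimizing over $t$ gives $\alpha'(s)\le F_V(\alpha(s))$, that is, $(H_V\circ\alpha)'\le1$. Integrate over $[0,1]$. ∎

## 4. The lower bounds

**Proposition 9.** Suppose all links have capacity at most $\log L$, and let $1<p\le2$. Let $\Pi$ be a set of non-root vertices meeting every path from $\rho$ to depth $n$. Then
$$s_n^{2p}\le\Big(\frac{v_0}{\theta^2}\Big)^p\sum_{w\in\Pi}\theta^{2p|w|}\prod_{u<w}A(d_u), \tag{6}$$
where the product is over the strict ancestors of $w$.

*Proof.* Delete the vertices that lie on no path from $\rho$ to depth $n$. Their messages are independent of the spins and can be absorbed into private randomness. This can only decrease the factors $A(d_u)$. Keep only the first vertex of $\Pi$ on each path.

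For $w\in\Pi$, the message $Y_w$, viewed as an experiment about the parent's spin, is dominated by $V'_w=v_0$. This is Lemma 7(i).

Now work upward. Given $\sigma_u$, the messages of the children of $u$ are independent. By Lemma 8 and (3), $Y_u$ as an experiment about $\sigma_u$ is dominated by some $V_u$ with
$$\mathbb EV_u^p\le A(d_u)\sum_{w\text{ child of }u}\mathbb E(V'_w)^p .$$
By Lemma 7(ii), $Y_u$ as an experiment about the parent's spin is dominated by $V'_u=\theta^2V_u$.

Iterating bounds $\mathbb EV_\rho^p$ by the right side of (6). By (5), the advantage is at most $(\mathbb EV_\rho^p)^{1/(2p)}$. ∎

The proof allows any admissible rule at any vertex. If that rule satisfies $\mathbb E\,\Xi^p\le A'\sum v_i^p$, then $A'$ replaces $A(d_u)$ in (6).

We take $c=c_0/4$.

**Proof of Theorem 1(a).** Put $K=1+\log\frac{\Delta-1}{b-1}$. Since $b\le\Delta$, we have $K\ge1$. Choose $q=K/\delta\ge2$ and $p=q/(q-1)$. Then $(1-\delta)^q\le e^{-K}$, so
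$$A(d_u)\le B^{p-1},\qquad B=1+(b-1)/e .$$
Since $B/b=1-(1-1/e)(1-1/b)$, we have
$$\log(b/B)>\tfrac12(1-1/b). \tag{7}$$
The hypothesis now gives $\log(b\theta^2)\le\tau<q^{-1}\log(b/B)$. Multiplying by $p$ and rearranging gives $b\,\theta^{2p}B^{p-1}<1$.

So $\lambda=(\theta^{2p}B^{p-1})^{-1}$ exceeds $b$. There are therefore cutsets avoiding $\rho$ for which $\sum_{w\in\Pi}\lambda^{-|w|}$ is arbitrarily small. By König's lemma, each cutset meets every path to depth $n$ once $n$ is large. Hence (6) gives $s_n\to0$. ∎

**Proof of Theorem 2(a).** View the intermediate vertices as forwarding everything they receive. In each block of $\ell$ levels, one level of links has capacity $\log L$. Use Lemma 6 there, with $q=1/\delta$, and use the trivial rule at the other levels.

Take $\Pi$ to be level $n$, and let $B=1+(d-1)/e$. Each block contributes to (6) a factor of at most
$$d^\ell\,\theta^{2p\ell}\,d^{(\ell-1)(p-1)}B^{p-1}=\Big[(d\theta^2)^\ell(B/d)^\delta\Big]^p .$$
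By (7), $(B/d)^\delta<e^{-\delta/4}$. So the factor is less than $1$ when $(d\theta^2)^\ell\le1+\delta/4$. ∎

## 5. Matching algorithms

Call a finitely valued random variable $Y$ *calibrated* for a uniform sign $\sigma$ if $\mathbb E[\sigma\mid Y]=Y$ and $(\sigma,Y)$ has the same law as $(-\sigma,-Y)$. Then
$$\mathbb P(Y=y\mid\sigma)=(1+\sigma y)\,\mathbb P(Y=y).$$
It follows that $|Y|$ is independent of $\sigma$, that $\mathbb E[Y\mid\sigma]=\sigma\,\mathbb EY^2$, and that the advantage of $Y$ is $\mathbb E|Y|$. We say $Y$ has *kurtosis at most $k$* if $\mathbb EY^4\le k(\mathbb EY^2)^2$.

If $Y_w$ is calibrated for $\sigma_w$, then $\theta Y_w$ is calibrated for the parent's spin. The algorithms use three further operations.

**Attenuation.** Let $\zeta$ be an independent sign with mean $\gamma\in[0,1]$. Then $\gamma\zeta Y$ is calibrated and has the law of $\gamma Y$. So we may lower the second moment to any desired value without increasing the kurtosis or the number of values.

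**Combination.** This is the belief propagation step.

**Lemma 10.** Let $U_1,\dots,U_d$ be calibrated for $\sigma$ and independent given $\sigma$. Put $x_i=\mathbb EU_i^2$, $x=\sum x_i$ and $S=\mathbb E[\sigma\mid U_1,\dots,U_d]$. Then $S$ is calibrated, and
$$\frac x{1+x}\le\mathbb ES^2\le x,\qquad \mathbb ES^4\le\sum_i\mathbb EU_i^4+3\sum_{i\ne j}x_ix_j,\qquad \mathbb E\Big(S-\sum_iU_i\Big)^2\le x^2 .$$

*Proof.* Calibration is immediate. Take $d=2$. The magnitudes $|U_1|,|U_2|$ are independent. Condition on them, and call them $a\ge a'$.

By Bayes' rule, $|S|$ equals $(a\pm a')/(1\pm aa')$ with probability $(1\pm aa')/2$. These values lie in $[a-a',a+a']$ and have mean $a$. By convexity, the conditional $k$th moment is at most $\frac12[(a+a')^k+(a-a')^k]$ for $k=2,4$. This gives the upper bounds on $\mathbb ES^2$ and $\mathbb ES^4$ when $d=2$. Induction gives them for all $d$, since a posterior mean is sufficient for $\sigma$.

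Let $U=\sum U_i$. Then $\mathbb E[SU]=\mathbb E[\sigma U]=x$ and $\mathbb EU^2=x+\sum_{i\ne j}x_ix_j\le x+x^2$. Cauchy–Schwarz gives the lower bound on $\mathbb ES^2$. Expanding $\mathbb E(S-U)^2$ gives the last bound. ∎

**Quantization.** Let $S$ be calibrated and let $Q$ be an odd function. We also allow $Q$ to be randomized symmetrically. Then $Y=\mathbb E[S\mid Q(S)]$ is calibrated, and
$$\mathbb EY^4\le\mathbb ES^4,\qquad\mathbb EY^2\ge\mathbb ES^2-\mathbb E(S-Q(S))^2. \tag{8}$$
We use a standard companding quantizer.

**Lemma 11.** If $x>0$ and $\mathbb ES^4\le6x^2$, there is an odd $Q$ with at most $L$ values such that $\mathbb E(S-Q(S))^2\le176\,x/L^2$.

*Proof.* Scale to $x=1$ and put $k=\lceil L/2\rceil$. Let $\chi(s)=s/(1+s)$. For $s\ge0$, define $Q(s)$ by letting $\chi(Q(s))$ be $\chi(s)$ rounded down to a multiple of $1/k$. Extend $Q$ to an odd function. It takes $2k-1\le L$ values. For $s\ge0$,
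$$0\le s-Q(s)=\big(\chi(s)-\chi(Q(s))\big)(1+s)(1+Q(s))\le(1+s)^2/k .$$
By Minkowski's inequality, the mean square error is at most $(1+6^{1/4})^4/k^2\le44/k^2\le176/L^2$. ∎

**Proof of Theorem 1(b).** Put $\epsilon=2816/L^2$, so that $\epsilon<\min(1,\tau)$ and $176/L^2=\epsilon/16$. Put $\mu=\epsilon/32$ and $\lambda=(1+\epsilon)/\theta^2$. Then $\lambda<b$.

Fix $n$. Define $m(u)=1$ at depth $n$, and at smaller depths define
$$m(u)=\min\Big\{1,\ \lambda^{-1}\sum_{w\text{ child of }u}m(w)\Big\}.$$
By induction, $m(\rho)$ is the minimum of $\sum_{w\in\Pi}\lambda^{-|w|}$ over sets $\Pi$ meeting every path from $\rho$ to depth $n$. Since $\lambda<b$, it is bounded away from zero uniformly in $n$.

We construct calibrated messages, each with at most $L$ values, such that
$$\mathbb EY_u^2=\mu\,m(u)\quad\text{and}\quad Y_u\text{ has kurtosis at most }6. \tag{9}$$
At depth $n$, attenuate $\sigma_u$. If $m(u)=0$, send $0$.

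At any other vertex $u$, the variables $\theta Y_w$ from its children have total second moment at least $\theta^2\mu\lambda\,m(u)=(1+\epsilon)\mu\,m(u)$. Attenuate them to variables $U_i$ whose second moments $x_i$ sum to
$$x=(1+\epsilon)\mu\,m(u)\le\epsilon/16 .$$

If some $x_i\ge\mu\,m(u)$, attenuate that $U_i$ and send it. Then (9) holds.

Otherwise every $x_i<x/(1+\epsilon)\le x(1-\epsilon/2)$. Combine the $U_i$. Lemma 10 gives
$$\mathbb ES^2\ge x(1-\epsilon/16),\qquad\mathbb ES^4\le3x^2+3\sum_ix_i^2\le6x^2(1-\epsilon/4).$$
Quantize by Lemma 11. By (8), the result satisfies
$$\mathbb EY^2\ge x(1-\epsilon/8)\ge\mu\,m(u).$$
Its kurtosis is at most $6$, because $(1-\epsilon/8)^2\ge1-\epsilon/4$. Attenuating $Y$ gives (9).

Finally, by Hölder's inequality the advantage is
$$\mathbb E|Y_\rho|\ge\frac{(\mathbb EY_\rho^2)^{3/2}}{(\mathbb EY_\rho^4)^{1/2}}\ge\sqrt{\mu\,m(\rho)/6},$$
which is bounded away from zero. ∎

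**Proof of Theorem 2(b).** Put $\epsilon=2816/L^2$, $\mu=\epsilon/(32\ell)$ and $\bar x=(1+\epsilon)\mu\le\epsilon/(16\ell)$. We keep the stored messages calibrated, with second moment $\mu$ and kurtosis at most $6$. At depth $n$, attenuate the spins.

A storing vertex simulates $\ell$ levels of combination without quantizing. At each level it attenuates the $d$ inputs equally, so that their total second moment $x$ is $(1+\epsilon)^{1/\ell}$ times that of one child's message. This is possible because $d\theta^2\ge(1+\epsilon)^{1/\ell}$.

By induction and Lemma 10, at each level $x\le\bar x$ and $\mathbb ES^4\le(3+3/d)x^2\le\frac92x^2$. The kurtosis therefore stays at most $\frac92(1+x)^2\le6$. After $\ell$ levels,
$$\mathbb ES^2\ge\bar x(1-\bar x)^\ell\ge\bar x(1-\epsilon/16),\qquad \mathbb ES^4\le\tfrac92\bar x^2 .$$
One quantization gives $\mathbb EY^2\ge\bar x(1-\epsilon/8)\ge\mu$, with kurtosis at most $\frac92(8/7)^2<6$. Attenuate to second moment $\mu$. The advantage at the root is at least $\sqrt{\mu/6}$. ∎

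## 6. Large degree: proof of Theorem 3

Put $r=1-D_L$. Then $2/\pi\le r<1$, since $D_2=1-2/\pi$.

**Failure.** Choose $\beta>0$ with $r+\beta<1$ and $(1-\epsilon)(r+2\beta)<r$. Put $\kappa=1-r-\beta$ and $\eta=\beta^2/9$. Choose $t_0$ large enough for Lemma 5. The resulting $\xi$ has $\mathbb E\xi^2\le(r+2\beta)^2$.

Consider the setting of Section 2 with $L$-letter links, $\sum v_i=1$ and $v_{\max}\le\omega$. Each $X_i$ takes at most $L$ values, so
$$\mathbb EX_i^2=v_i-\mathbb E(Z_i-X_i)^2\le rv_i .$$
Also $\sum_i\mathbb E|X_i|^3\le\sum_i\mathbb E|Z_i|^3\le2\sqrt\omega$.

The function $\psi(x)=\mathbb E(x+\sqrt{\beta/2}\,G-t)_+$ is at least $(x-t)_+$, and $|\psi'''|=O(1/\beta)$. Replace each $X_i$ in turn by a centered Gaussian of the same variance, as in Lindeberg's method. Taylor's theorem gives, uniformly in $t$,
$$\mathbb E\Big(\sum_iX_i-t\Big)_+\le\Gamma(r+\beta/2,t)+O(\sqrt\omega/\beta).$$
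For small enough $\omega=\omega(L,\epsilon)$, the right side is at most $\Gamma(r+\beta,t)$ on $|t|\le t_0$.

By Lemma 5, the following rule is therefore admissible. With $v=\sum v_i$, take $\Xi=v\xi$ if $v_{\max}\le\omega v$, and $\Xi=v$ otherwise. It satisfies
$$\mathbb E\,\Xi^2\le\max\{d(r+2\beta)^2,\ \omega^{-2}\}\sum_iv_i^2 .$$
For large $d$ the first term is the maximum. Using this rule in (6), with $p=2$ and $\Pi$ equal to level $n$, gives
$$s_n^4\le(v_0/\theta^2)^2\big(d\theta^2(r+2\beta)\big)^{2n}\longrightarrow0 .$$

**Sufficiency.** The optimal $L$-point set $\mathcal C$ for the normal law is unique [6, §5], and hence symmetric.

We maintain calibrated messages with second moment $\mu=1/d$ and kurtosis at most $10$, with the same law across each level. At depth $n$, attenuate the spins. At other vertices, attenuate the $d$ inputs equally to total second moment $x=(1+\epsilon)\mu/r$, and combine them. Lemma 10 gives $\mathbb ES^4\le(3+7/d)x^2$.

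Given the vertex's spin, the variables $U_i/\sqrt x$ are i.i.d. They have mean $\pm\sqrt x/d$, second moment $1/d$ and fourth moment at most $10/d^2$. Take any sequence of such laws with $d\to\infty$. Lyapunov's central limit theorem and the last bound of Lemma 10 show that $S/\sqrt x$ converges in law to $G$. The fourth moments are bounded, so
$$\mathbb E\,\mathrm{dist}(S/\sqrt x,\mathcal C)^2\to D_L .$$
Since the sequence was arbitrary, this convergence is uniform over the possible laws.

Quantize $S$ to the nearest point of $\sqrt x\,\mathcal C$, breaking ties by a fair coin. By (8), for large $d$ we have $\mathbb EY^2\ge(r-o(1))x\ge\mu$. The kurtosis is at most $3/r^2+o(1)<10$. Attenuation restores the invariant. So the advantage is at least $\sqrt{\mu/10}$ at every depth. ∎

## 7. Unbounded degrees: proof of Theorem 4

We use two facts due to Lyons [11]. A Galton–Watson tree of mean $b>1$ has branching number $b$ almost surely on survival. A spherically symmetric tree with $N_n$ vertices at depth $n$ has branching number $\liminf N_n^{1/n}$.

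**(a)** Sufficiency follows from Theorem 1(b).

For failure, let $\hat N$ be the size-biased version of $N$. By dominated convergence, there is $K\ge1+1/\gamma$ with
$$\mathbb E\big(1+(\hat N-1)e^{-K}\big)^\gamma\le b^{\gamma/2}.$$
Take $q=K/\delta$, so that $p-1\le\gamma$. Jensen's inequality gives
$$\mathbb E[NA(N)]=b\,\mathbb EA(\hat N)\le b^{(p+1)/2}.$$

Take $\Pi$ to be level $n$. The expectation over the tree of the right side of (6) is at most a constant times $(\theta^{2p}b^{(p+1)/2})^n$. This is summable when $b\theta^2<b^{1/(2q)}$, and then $s_n\to0$ almost surely. So we may take $c_N=c_0(\log b)/(2K)$.

**(b)** For $k\ge1$, give each vertex at depth $n_k=k(k-1)/2$ exactly $\lceil b^k\rceil$ children. Give every other vertex one child. Then $N_n=b^{\,n+O(\sqrt n)}$, so the branching number is $b$.

Since $b\theta^2>1$, there is $k_0$ with $\exp(-(b\theta^2)^k/8)\le\frac14$ for all $k\ge k_0$. Vertices at depth $n$ send their spins. Vertices at depth $n_k<n$ with $k\ge k_0$ take a majority vote, with fair tie-breaking. All other vertices forward one child's bit.

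Suppose the bits at depth $\min(n,n_{k+1})$ have correlation at least $\frac12$ with their own spins. Then the votes reaching a vertex at depth $n_k$ are conditionally independent, and each has correlation at least $\theta^k/2$ with its spin. For $k\ge k_0$, Hoeffding's inequality shows that the majority errs with probability at most $\frac14$. Its correlation is thus again at least $\frac12$.

By induction, the advantage at the root is at least $\theta^{n_{k_0}}/2$ for every $n$. ∎

## References

1. D. Blackwell. Equivalent comparisons of experiments. *Ann. Math. Statist.* 24 (1953).
2. P. Bleher, J. Ruiz, V. Zagrebnov. On the purity of the limiting Gibbs state for the Ising model on the Bethe lattice. *J. Stat. Phys.* 79 (1995).
3. R. Boppana. Amplification of probabilistic Boolean formulas. *FOCS* 1985.
4. J. Dong, A. Roth, W. Su. Gaussian differential privacy. *J. R. Stat. Soc. B* 84 (2022).
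5. W. Evans, C. Kenyon, Y. Peres, L. Schulman. Broadcasting on trees and the Ising model. *Ann. Appl. Probab.* 10 (2000).
6. S. Graf, H. Luschgy. *Foundations of Quantization for Probability Distributions.* Lecture Notes in Math. 1730, Springer, 2000.
7. Y. Gu, H. Roozbehani, Y. Polyanskiy. Broadcasting on trees near criticality. arXiv:2005.07801.
8. Y. İnan, M. Kayaalp, A. H. Sayed, E. Telatar. A fundamental limit of distributed hypothesis testing under memoryless quantization. arXiv:2206.12232.
9. V. Jain, F. Koehler, J. Liu, E. Mossel. Accuracy-memory tradeoffs and phase transitions in belief propagation. *COLT* 2019; arXiv:1905.10031.
10. H. Kesten, B. Stigum. Additional limit theorems for indecomposable multidimensional Galton–Watson processes. *Ann. Math. Statist.* 37 (1966).
11. R. Lyons. Random walks and percolation on trees. *Ann. Probab.* 18 (1990).
12. E. Mossel. Recursive reconstruction on periodic trees. *Random Structures Algorithms* 13 (1998).
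13. E. Mossel. Survey: Information flow on trees. arXiv:math/0406446.
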